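\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ca}{{\operatorname{(C1)}}}
\newcommand{\Cb}{{\operatorname{(C2)}}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\ga=\gamma
\let\eps=\epsilon
\let\la=\lambda
\let\vt=\vartheta

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
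\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem*{conjA}{Conjecture}

\begin{document}

\title[Characters in 2- and 3-blocks]{On the number of characters\\
 in 2- and 3-blocks of quasi-simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malle and Navarro conjectured that a $p$-block $B$ with defect group $D$
satisfies $k(B)\le k_0(B)k(D')$ and $k(B)\le l(B)k(D)$. Malle showed that for
$p\ge5$ no block of a quasi-simple group is a minimal counterexample. We
extend this to all primes, and prove both inequalities for the principal 2-
and 3-blocks of all quasi-simple groups. We also show that the first
inequality fails for solvable groups, at every prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$, with defect group $D$. As usual,
$k(B)$, $k_0(B)$ and $l(B)$ count the irreducible characters of $B$, those of
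height zero, and the irreducible Brauer characters. For a group $X$, $k(X)$ is
its class number and $X'$ its derived subgroup. Our subject is the following
conjecture of Malle and Navarro \cite{MN06}.

\begin{conjA}
 Every $p$-block $B$ with defect group $D$ satisfies
 $$k(B)\le k_0(B)\,k(D'),\eqno{\Ca}$$
 $$k(B)\le l(B)\,k(D).\eqno{\Cb}$$
\end{conjA}

Following \cite{Ma18}, a block $B$ of $G$ violating (C$i$) is a \emph{minimal
counterexample} if no block with isomorphic defect groups of a group $G_1$ with
$|G_1/Z(G_1)|<|G/Z(G)|$ violates (C$i$).

The conjecture was verified in \cite{MN06} for normal defect groups and for
symmetric groups, and by Sambale \cite{Sa14} for several families of defect
groups. Malle \cite{Ma18} proved that blocks of quasi-simple groups are not
minimal counterexamples when $p\ge5$. For $p\le3$ he left open the groups of
Lie type in non-defining characteristic. Brenner \cite{Br19} then treated the
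2-blocks and the unipotent 3-blocks of the general linear and unitary groups,
and the unipotent 3-blocks of the central quotients of $\SL_n(q)$ and
$\SU_n(q)$. We settle all remaining cases.

\begin{thmA}   \label{thm:main}
 Let $p$ be any prime. No $p$-block of a finite quasi-simple group is a
 minimal counterexample to $\Ca$ or to $\Cb$.
\end{thmA}

This is deduced from \cite{Ma18} and the next result, which involves no
minimality assumption.

\begin{thmA}   \label{thm:isol}
 Let $\ell\in\{2,3\}$ and let $H$ be quasi-simple of Lie type in
 characteristic different from $\ell$. Then $\Ca$ and $\Cb$ hold for all
 unipotent $\ell$-blocks of $H$, and for all isolated $\ell$-blocks if $H$ is
 of exceptional type. They hold for the principal $2$- and $3$-blocks of all
 finite quasi-simple groups.
\end{thmA}

In contrast, the first half of the conjecture is false in general.

\begin{thmA}   \label{thm:false}
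 For every prime $p$, the ratio $k(B)/(k_0(B)k(D'))$ is unbounded on the
 principal $p$-blocks of finite solvable groups. For instance, $\Ca$ fails for
 the unique $2$-block of $\SL_2(3)\wr C_{32}$.
\end{thmA}

So minimal counterexamples to $\Ca$ exist at every prime, and none of them is
quasi-simple. We do not decide whether $\Cb$ holds for all finite groups, nor
whether $\Ca$ holds for every block of every quasi-simple group.

As in \cite{Ma18,Br19} we compare upper bounds for $k(B)$ from Jordan
decomposition with lower bounds for class numbers. At the prime~2 we use
Ruhstorfer's proof of the Alperin--McKay conjecture \cite{Ru22} to express
$k_0(B)k(D')$ through the commuting probability of $D'$, which behaves well on
passing to sections.

Section~\ref{sec:red} reduces Theorem~\ref{thm:main} to
Theorem~\ref{thm:isol}. Theorem~\ref{thm:false} is proved in
Section~\ref{sec:solv}. The classical groups are the topic of
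Section~\ref{sec:class}, and the exceptional groups that of
Section~\ref{sec:exc}.

\section{First reductions}   \label{sec:red}

\subsection{Class numbers and block invariants}
For a finite group $X$ put
$$\cp(X):=k(X)/|X|,\qquad \mu(X):=|X:X'|\,k(X')=|X|\cp(X').$$

\begin{lem}   \label{lem:cp}
 Let $X$ be a finite group.
 \begin{enumerate}
  \item[\rm(a)] For a section $Y$ of $X$ we have $k(Y)\ge k(X)|Y|/|X|$ and
   $\mu(Y)\ge\mu(X)|Y|/|X|$.
  \item[\rm(b)] For a quotient $Y$ of $X$ we have $k(X)\ge k(Y)$ and
   $\mu(X)\ge\mu(Y)$.
  \item[\rm(c)] If $N\unlhd X$ and $S=X/N$, then $k(X)\ge k(N)/|S|$ and
   $\mu(X)\ge k(N)|S|/|S'|^2$. If $N$ is abelian, then
   $k(X')\ge|[N,S]|/|S'|$.
  \item[\rm(d)] If $|X|=p^{2m+j}$ with $j\in\{0,1\}$, then
   $k(X)\ge m(p^2-1)+p^j$.
 \end{enumerate}
\end{lem}

\begin{proof}
By \cite{Ga70}, $\cp$ does not decrease on passing to subgroups or quotients,
and $\cp(X)\ge\cp(Y)/|X:Y|^2$ for $Y\le X$. This gives (a), since $Y'$ is a
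section of $X'$, and (c), since $|X':X'\cap N|=|S'|$. Part (b) is clear, and
(d) is due to P.~Hall \cite[V.15.2]{Hu67}.
\end{proof}

\begin{lem}   \label{lem:block}
 Let $B$ be a $p$-block of $G$ with defect group $D$.
 \begin{enumerate}
  \item[\rm(a)] Let $G\unlhd\hat G$ have prime index $d\ne p$ and let $\hat B$
   cover $B$. Then $D$ is a defect group of $\hat B$, and
   $k(B)\le d\,k(\hat B)$, $k_0(B)\ge k_0(\hat B)/d$, $l(B)\ge l(\hat B)/d$.
  \item[\rm(b)] Let $Z\le Z(G)$ be a $p$-group. The block $\bar B$ of $G/Z$
   dominated by $B$ has defect group $D/Z$, and $l(\bar B)=l(B)$,
   $k(\bar B)\le k(B)\le|Z|\,k(\bar B)$. If $Z\le D'$ then
   $k_0(\bar B)=k_0(B)$.
  \item[\rm(c)] Let $D$ be non-abelian. Then $4\mid k_0(B)$ if $p=2$, and
   $3\mid k_0(B)$ if $p=3$.
 \end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Clifford theory and (c) is in \cite{La81}. Part (b) is well known;
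see \cite[Thm.~C]{Na17} for the upper bound. For its last claim, a lattice
affording a height zero character has a source of $p'$-rank on $D$, on which
$Z$ acts by scalars of determinant~1.
\end{proof}

\subsection{Groups of Lie type}
By \cite{Ma18}, Theorem~\ref{thm:main} holds for $p\ge5$. The same paper proves
both inequalities, at all primes, for the following blocks of quasi-simple
groups: those with abelian defect groups; 2-blocks with metacyclic defect
groups (after Sambale); blocks of covers of sporadic and alternating groups
and of exceptional covers; blocks in the defining characteristic; and blocks of
groups of types $\tw2B_2$, ${}^2G_2$, $\tw2F_4$, $G_2$, $\tw3D_4$. We exclude
all of these from now on.

So let $\bG$ be simple of simply connected type, with a Frobenius map $F$ over
the field with $q$ elements. Put $G=\bG^F$, let $\ell\in\{2,3\}$ not divide
$q$, and let $H=G/Z$ with $Z\le Z(G)$. We may take $Z$ to be an $\ell$-group.
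Throughout, $P$ is a Sylow $\ell$-subgroup of $H$, and $B_0$ denotes principal
blocks.

Define $\eta=\pm1$ by $q\equiv\eta$ modulo~3 if $\ell=3$, and modulo~4 if
$\ell=2$. Put $e=1$ if $\eta=1$ and $e=2$ otherwise, and set
$$x:=(q-\eta)_\ell.$$
We call a reductive group \emph{$\eta$-split} if its Sylow $e$-tori are maximal
tori. Each block of $G$ lies in a set $\cE_\ell(G,s)=\bigcup_t\cE(G,st)$. Here
$s$ is a semisimple $\ell'$-element of the dual group, $\bC:=C_{\bG^*}(s)$, and
$t$ runs over the $\ell$-elements of $\bC^F$. The block, and the block of $H$
it dominates, are \emph{isolated} if $\bC^\circ$ lies in no proper Levi
subgroup. We write
$$K(G):=|\cE_\ell(G,1)|.$$

\begin{prop}   \label{prop:red}
 Theorem~$\ref{thm:isol}$ implies Theorem~$\ref{thm:main}$.
\end{prop}

\begin{proof}
Let $B$ be a block of $H$ with label $s\ne1$. Suppose first that $\ell=3$ and
$\bG$ is of type $B$, $C$ or $D$, so that $H=G$. The main theorem of Enguehard
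\cite{En08} applies to these types at all odd primes. It gives a unipotent
block of a possibly disconnected reductive group of order $|\bC^F|$, with
defect groups isomorphic to those of $B$, and a height preserving Jordan
decomposition between the two sets of characters. The characters in
$\ell'$-series correspond, and they form basic sets \cite{Ge93}. So $k$, $k_0$
and $l$ agree, and $B$ is not a minimal counterexample. (This is the argument
of \cite[Prop.~5.2]{Ma18} and \cite[Prop.~4.3]{MkB}.)

In all other cases $\bC/\bC^\circ$ is cyclic. Suppose that $s$ is not isolated.
By \cite[Thm.~7.7]{BDR17} the block of $G$ dominating $B$ is Morita equivalent,
over an $\ell$-adic ring, to a block with the same defect group of a proper
subgroup containing $Z(G)$. The equivalence descends modulo $Z$ by
\cite[\S4]{FK19}, so again $B$ is not a minimal counterexample.

Finally, isolated elements are trivial in type $A$, and are 2-elements in types
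$B$, $C$, $D$. So Theorem~\ref{thm:isol} covers the remaining blocks.
\end{proof}

\begin{lem}   \label{lem:l}
 Let $\bG$ be connected reductive and $B$ a block in $\cE_\ell(G,s)$.
 \begin{enumerate}
  \item[\rm(a)] If $\bC^F=\bC^{\circ F}$ and the Weyl group of $\bC^\circ$ has
   $h$ classes under $F$-conjugation, then
   $l(B)\ge h-|\cE(G,s)\setminus\Irr(B)|$.
  \item[\rm(b)] $l(B)$ is at least the number of distinct $a$-values of
   characters in $B$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) There are $h$ mutually orthogonal Deligne--Lusztig characters
$R=R_\bT^\bG(\hat s)$ in the span of $\cE(G,s)$. Truncation $d^1$ to the
$\ell$-regular elements commutes with $R_\bT^\bG$. Hence
$\langle d^1R,R_1\rangle=\langle R,R_1\rangle/|\bT^F|_\ell$ for any two of
them, and $d^1$ is injective on their span. Now intersect this span with that
of $\Irr(B)$.

(b) Every irreducible character has a unipotent support
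\cite[\S2.7]{GM20}. This is the unique unipotent class of largest dimension on
which its average value is non-zero, and the $a$-value is the dimension of the
corresponding Springer fibre. So characters with distinct $a$-values are
linearly independent on unipotent elements.
\end{proof}

\begin{lem}   \label{lem:k0}
 If $\ell=2$ then $k_0(B_0(H))=|P:P'|$. So $\Ca$ for $B_0(H)$ reads
 $k(B_0(H))\le\mu(P)$.
\end{lem}

\begin{proof}
By \cite{Ru22} we may count in $N_H(P)$. By \cite{CF64,Ko05} we have
$N_H(P)=PC_H(P)$, unless $H$ is symplectic and $x=4$. In that case $N_H(P)$ has
a single block, and $N_H(P)/P'$ is a direct product of copies of $\fA_4$ and
$C_2$. It remains to note that $k(\fA_4)=4$.
\end{proof}

\section{Solvable groups}   \label{sec:solv}

Any block with more characters than its defect group leads to a failure of
$\Ca$.

\begin{prop}   \label{prop:wreath}
 Let $b$ be a $p$-block of a finite group $X$ with defect group $E$, and let
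 $n$ be a power of $p$. Then the block $B$ of $X\wr C_n$ covering
 $b^{\otimes n}$ has defect group $D=E\wr C_n$, and
 $$\frac{k(B)}{k_0(B)\,k(D')}\ \ge\
   \frac{1}{n^2\,k_0(b)\,|E:E'|}\left(\frac{k(b)}{k(E)}\right)^n.$$
\end{prop}

\begin{proof}
The block $b^{\otimes n}$ is invariant and $C_n$ is a $p$-group. So $B$ is
unique, has the stated defect group, and contains all characters above
$b^{\otimes n}$. Thus $k(B)\ge k(b)^n/n$. The height zero characters of $B$ are
the extensions of the $\chi^{\otimes n}$ with $\chi\in\Irr(b)$ of height zero,
whence $k_0(B)=n\,k_0(b)$. Finally $D'$ has index $|E:E'|$ in $E^n$, so
$k(D')\le|E:E'|\,k(E)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:false}$]
Let $E$ be extraspecial of order $p^3$, of exponent $p$ if $p$ is odd and
quaternion if $p=2$. A cyclic subgroup $C\le\SL_2(p)$ of order $p+1$ acts on
$E$, trivially on $Z(E)$ and fixed point freely on $E/Z(E)$. Let
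$X=E\rtimes C$. Both $X$ and $X\wr C_n$ have a self-centralising normal
$p$-subgroup, hence a single $p$-block.

The Frobenius group $X/Z(E)$ has $2p$ irreducible characters, all of
$p'$-degree. Each of the $p-1$ characters of $E$ of degree $p$ has $p+1$
extensions to $X$. So
$$k(X)=p^2+2p-1>p^2+p-1=k(E),$$
and the bound in Proposition~\ref{prop:wreath} tends to infinity with $n$. For
$p=2$ we have $X=\SL_2(3)$, and the bound is $(7/5)^n/(16n^2)$. This exceeds~2
for $n=32$.
\end{proof}

\section{Groups of classical Lie type}   \label{sec:class}

\subsection{Estimates for generating functions and wreath products}
We write $f[n]$ for the $n$th coefficient of a power series $f$, and compare
series coefficientwise. Put
$$\Pi(u)=\prod_{j\ge1}(1-u^j)^{-1},\qquad \psi(u)=\sum_{j\ge0}u^{j(j+1)/2},
  \qquad\vt(u)=\sum_{j\in\ZZ}u^{j^2}.$$
Let $\pi(n)=\Pi[n]$ and $k(b,n)=\Pi^b[n]\ge b^n/n!$. We use Gauss' identities
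$\Pi(u)=\psi(u)\Pi(u^2)^2$ and $\Pi(u)^2\vt(-u)=\Pi(u^2)$.

\begin{lem}   \label{lem:coeff}
 Let $f(0)=1$ and suppose that $uf'/f$ has non-negative coefficients. Let $m$
 be its value at some $\tau>0$. Then for all $n\ge1$ and $c\ge1$,
 $$f[n]\tau^n\le\frac mn\,\max_{j<n}f[j]\tau^j\qquad\text{and}\qquad
   f^c[n]\le c^nf[n].$$
\end{lem}

\begin{proof}
For the first claim compare coefficients in $uf'=(uf'/f)f$. For the second,
$f^c[n]$ is a polynomial in $c$ of degree at most $n$ with non-negative
coefficients.
\end{proof}

In particular $f[n]\tau^n$ attains its maximum at some $n\le m$. Our series
will be products of powers of the $\Pi(u^j)$, so $m$ is computed from
$\Sigma(u):=u\Pi'/\Pi=\sum_j\sigma(j)u^j$, with $\sigma$ the sum of divisors.

Let $X$ be a cyclic 2-group of order at least~4, or a 2-group of maximal class
of order at least~8, and put $b=k(X)$. Then $b\in\{4,5\}$ or $b\ge7$, and
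$|X|=4(b-3)$ in the second case. Let $X_0=X$ and $X_i=X_{i-1}\wr C_2$. The
wreath product $P_n(X)$ of $X$ with a Sylow 2-subgroup of $\fS_n$ is the direct
product of the $X_i$ over the binary digits $2^i$ of $n$. Put
$$M_b(u)=\Pi(u)^b\prod_{i\ge1}\Pi(u^{2^i})^{\lceil b/2\rceil},$$
and define $\ga$ and $c$ by Table~\ref{tab:wr}.

\begin{table}[htb]
\caption{Constants, and lower bounds for $\mu(X_i)/\ga^{2^i}$}\label{tab:wr}
$\begin{array}{c|cc|ccccc}
 b& \ga& c& i=0& 1& 2& 3& \ge4\\ \hline
 4& \sqrt7& 2.86& 1.5& 4.5& 10.4& 32& 128\\
 5& \sqrt{10}& 2.62& 2.5& 8& 12.5& 32& 128\\
 \ge7& b/2& 4.32& 2& 8& 32& 128& 2\cdot4^i
\end{array}$
\end{table}

\begin{lem}   \label{lem:wr}
 In this notation the following hold.
 \begin{enumerate}
  \item[\rm(a)] $M_b[n]\le c\ga^n$ for all $n$.
  \item[\rm(b)] $k(X_i)\ge2\ga^{2^i}$ for $i\ge1$, and $\mu(X_i)$ is bounded as
   in Table~$\ref{tab:wr}$.
  \item[\rm(c)] Let $X$ have maximal class. Then $\mu(X_0)=|X|$ and
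   $\mu(X_1)=|X|^2/2+48$. If $b=5$, then $\mu(P_n(X))/\ga^n$ is at least
   $20$, $12.5$, $31$, $32$ for $n=3,4,5,8$, and at least $80$ for all other
   $n\ge6$. If $b\ge7$, it is at least $36$, $32$ for $n=3,4$, and at least
   $128$ for $n\ge5$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) For $b=4,5,7$ and $\tau=1/\ga$ we find $m<6.2$, $5.2$, $5.8$ respectively.
So it suffices to inspect the initial coefficients, which are
$$\begin{array}{ll}
 M_4:& 1,\ 4,\ 16,\ 48,\ 140,\ 360,\ 896,\\
 M_5:& 1,\ 5,\ 23,\ 80,\ 262,\ 761,\\
 M_7:& 1,\ 7,\ 39,\ 168,\ 648,\ 2233.
\end{array}$$
For $b>7$ use $M_b\le M_7^{b/7}$.

(b), (c) The first claim follows from $k(Y\wr C_2)=k(Y)(k(Y)+3)/2$. Apply
Lemma~\ref{lem:cp}(c) to the normal subgroup $X_j^{2^h}$ of $X_{j+h}$. The
quotient has order $2^{2^h-1}$ and abelianisation of order $2^h$, so
$$\mu(X_{j+h})\ge2\cdot4^h\,\big(k(X_j)/2\big)^{2^h}.$$
Let $X$ have maximal class. Then $X'$ is abelian, and
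$X_1'=\{(g,g_1)\mid gg_1\in X'\}$ has index~8 in $X_1$. It has an abelian
subgroup of index~2 and centre of order~4, so $k(X_1')=|X|^2/16+6$. All stated
bounds follow from these formulas, with $j\in\{0,1\}$.
\end{proof}

\subsection{Unipotent 3-blocks}
Let $\ell=3$ and $f=\Pi(u)^3\prod_{i\ge1}\Pi(u^{3^i})^2$. Its initial
coefficients are
$$1,\ 3,\ 9,\ 24,\ 57,\ 126,\ 270,\ 546,\ 1071,\ 2043.$$
At $\tau=1/2$ we have $m<10$, so $f[w]\le4.27\cdot2^w$ for all $w$.

Let $\hat B$ be a unipotent 3-block of $\GL_n(\pm q)$, $\Sp_{2n}(q)$,
$\SO_{2n+1}(q)$ or $\GO_{2n}^\pm(q)$, whose weight has 3-adic expansion
$w=\sum a_i3^i$. Put $(b,b_1)=(x,2x/3)$ for $\GL_n(\eta q)$, and
$(b,b_1)=((x+3)/2,x/3)$ otherwise. By \cite{Ol84}, \cite[\S5]{MkB} and
\cite[\S5]{Ma18},
\begin{equation}   \label{eq:3}
 k(\hat B)=\Big(\Pi(u)^b\prod_{i\ge1}\Pi(u^{3^i})^{b_1}\Big)[w]
 \le f[w]\Big(\frac b3\Big)^w,\qquad k_0(\hat B)=\prod_ik(3^ib,a_i),
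\end{equation}
where the inequality comes from Lemma~\ref{lem:coeff}. A defect group is
$D=\prod D_i^{a_i}$, with $D_0=C_x$ and $D_i=D_{i-1}\wr C_3$. For the
symplectic and orthogonal groups, $l(\hat B)=k(2,w)$.

The next result is due to Brenner \cite{Br19} in type $A$. For the other types
it is asserted in \cite{Ma18,Br19}. We give a proof, since the estimates in
\cite{Ma18} are carried out for $\ell\ge5$.

\begin{prop}   \label{prop:class3}
 The unipotent $3$-blocks of $H$ of classical type satisfy $\Ca$ and $\Cb$.
\end{prop}

\begin{proof}
Let $H$ be of type $B$, $C$ or $D$. Isogenies of 2-power degree do not change
the invariants of unipotent 3-blocks. So by Lemma~\ref{lem:block}(a) it is
enough to prove the inequalities for $\hat B$ with $4k(\hat B)$ in place of
$k(\hat B)$. We have $w\ge3$ as $D$ is non-abelian. With $\beta=2b/3$ we get
$4k(\hat B)\le18\beta^w$ and
$$k(D_1)=(x^3+8x)/3\ge\tfrac{17}8(x/b)\beta^3.$$
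A Sylow 3-subgroup of $\fS_h$ has order at most $3^{(h-1)/2}$. So
Lemma~\ref{lem:cp}(c) gives $k(D)\ge\frac{17}8\beta^w$. As $l(\hat B)\ge10$,
this proves $\Cb$.

Write $3^ib\,k(D_i')=(b/x)\mu(D_i)=m_i\beta^{3^i}$. Then $m_0=3/2$ and
$m_1=\frac{81}8(x/b)^2$. For $i\ge2$ and $h=3^{i-1}$, Lemma~\ref{lem:cp}(c)
applied to $D_1^h$ yields $m_i\ge\sqrt3\,h^2\big(17/(8\sqrt3)\big)^h>28$. Hence
$$k_0(\hat B)k(D')\ge\beta^w\prod_im_i^{a_i}/a_i!\ge18\beta^w$$
unless $x=3$ and $w\le5$. For $x=3$ and $w=3,4,5$ we have
$k(\hat B)=23,54,117$ and $k_0(\hat B)k(D')=81,243,729$. Only $w=3$ remains.
There a block $B$ covered by $\hat B$ has $k(B)\le46$, $k(D')=9$, and
$k_0(B)\ge6$ by Lemma~\ref{lem:block}(c).
\end{proof}

\subsection{The 2-blocks of $\SL_n(q)$ and $\SU_n(q)$}
For the rest of this section $\ell=2$. In classical types,
$\cE_2(G,1)=\Irr(B_0(G))$ by \cite[Thm.~21.14]{CE04}. So by
Lemma~\ref{lem:l}(a), $l(B_0(H))$ is at least the number $h$ of $F$-classes of
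the Weyl group. The Sylow 2-subgroups are described in \cite{CF64}.

\begin{thm}   \label{thm:SL}
 Let $G=\SL_n(\eps q)$ with $n\ge3$. Then $K(G)\le\mu(P)$ and
 $K(G)\le\pi(n)k(P)$. In particular $B_0(H)$ satisfies $\Ca$ and $\Cb$.
\end{thm}

\begin{proof}
The characters in $B_0(\GL_n(\eps q))$ are labelled by the partition valued
functions of total size $n$ on the 2-power roots of unity that are invariant
under $\zeta\mapsto\zeta^{\eps q}$. Let $K_n$ be their number. Put
$y=(q-\eps)_2$ and $z=\gcd(n,y)$. The $y$ linear characters of 2-power order
act on the labels by translation. One of order $d$ fixes $K_{n/d}$ labels if
$d\mid n$, and none otherwise. As in \cite[Thm.~5.1]{MkB}, Clifford theory gives
$$yK(G)=K_n+\sum_{1<d\mid z}\tfrac34d^2K_{n/d}.$$
The group $P$ is a section of a Sylow 2-subgroup $\tilde P$ of $\GL_n(\eps q)$,
and $|\tilde P|/|P|\le yz$. Put $L:=yzK(G)$. By Lemma~\ref{lem:cp}(a) it
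suffices to show that $L\le\mu(\tilde P)$ and $L\le\pi(n)k(\tilde P)$.

\emph{Case $\eps=\eta$.} Here $y=b=x$, $\tilde P=P_n(C_x)$ and $K_n=M_x[n]$.
Let $n\ne4$. The sum $\sum_{1<d\mid z}\frac34d^2\ga^{n/d-n}$ is less than $0.17$
if $x=4$, and less than $0.05$ if $x\ge8$. So $L\le4.6z\ga^n$. On the other
hand Lemma~\ref{lem:wr}(b) gives $\mu(\tilde P)\ge6z\ga^n$ and
$\pi(n)k(\tilde P)\ge2\pi(n)\ga^n\ge5z\ga^n$.

For $n=4$ we find
$$K(G)=(x^3+24x^2+116x+504)/24,\quad \mu(P)\ge x^3/2,\quad
  k(P)\ge x(x+3)^2/32,$$
which suffices for $x\ge8$. Let $x=4$, so $K(G)=59$. By Lemma~\ref{lem:cp}(b) we
may assume $|Z|=4$. Then $P$ has order $2^7$ and exponent at most~16. So it is
not of maximal class, and $|P:P'|\ge8$. By a lemma of Burnside
\cite[III.7.8]{Hu67}, $P'$ is abelian or has non-cyclic centre. As $|P'|\le16$
we get $\cp(P')\ge5/8$ and $\mu(P)\ge80$. Since 120 is not a sum of at most
three powers of~4, we also have $k(P)\ge12$, so $\pi(4)k(P)\ge60$.

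\emph{Case $\eps=-\eta$.} Here $y=2$. Let $X$ be semidihedral of order $4x$, so
$b=x+3$, and let $r=\lfloor n/2\rfloor$. Then
$\tilde P=P_r(X)\times C_2^{n-2r}$ and
$$\sum_nK_nu^n=\Pi(u)^2\,\Pi(u^2)^{x-1}\prod_{i\ge2}\Pi(u^{2^i})^{x/2}
  \le\psi(u)^2M_b(u^2).$$
Evaluating the even and odd parts of $\psi^2$ at $u^2=2/7$ gives
$K_{2r}\le6.6\ga^r$ and $K_{2r+1}\le11.5\ga^r\le6.6\ga^{r+1/2}$. So
$L\le11.5\ga^r$ for odd $n\ge5$, where both required bounds are at least
$16\ga^r$. For even $n\ge6$ we get $L\le19.3\ga^r$, and both bounds are at least
$22\ga^r$. For $n=4$ we have $L=x^2+18x+52$, $\mu(\tilde P)=8x^2+48$ and
$k(\tilde P)=(x+3)(x+6)/2$, which is enough.

Finally, for $n=3$ the exact values are
\begin{equation}   \label{eq:A2}
 \big(K(G),\mu(P),k(P)\big)=\begin{cases}
  \big((x^2+12x+8)/6,\ 2x^2,\ x(x+3)/2\big)& \text{if }\eps=\eta,\\
  (x+4,\ 4x,\ x+3)& \text{if }\eps=-\eta,\end{cases}
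\end{equation}
and this completes the proof.
\end{proof}

\subsection{The 2-blocks of symplectic and orthogonal groups}
Now let $b=x/2+3$ and
$\Psi=\Pi(u)^{x/2-1}\prod_{i\ge1}\Pi(u^{2^i})^{x/4}$. Write $k_n^+$ and $k_n^-$
for the number of characters in the principal 2-block of $\SO_{2n}^\eps(q)$,
with $\eps=\eta^n$ and $\eps=-\eta^n$ respectively.

\begin{lem}   \label{lem:BCD}
 We have $k(B_0(\SO_{2n+1}(q)))\le M_b[n]$,
 $$k(B_0(\Sp_{2n}(q)))=\big(\psi(u^2)\vt\Pi^4\Psi\big)[n]\le(\vt M_b)[n],$$
 and $k_n^-\le2M_b[n-1]$. Moreover,
 $$\begin{aligned}
   k_4^+&=(b^4+12b^3-34b^2+204b-111)/12,\\
   k_5^+&=(b^5+25b^4+10b^3+350b^2-11b+225)/60.\end{aligned}$$
 For $n\ge6$ we have $k_n^+\le3.1\ga^n$ if $b=5$, and $k_n^+\le4.53\ga^n$ if
 $b\ge7$. If $b=5$ then $k_8^+=8138$.
\end{lem}

\begin{proof}
We count the pairs $(t,\chi)$, where $t$ is a 2-element of the dual group up to
conjugacy and $\chi$ is a unipotent character of its centraliser. The
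eigenvalues other than $\pm1$ contribute the factor $\Psi$. By \cite{Lu77}, an
eigenspace for $\pm1$ contributes $\psi(u^2)\Pi^2$ if it is symplectic or of
odd dimension. It contributes $\vt\Pi^2$ if it is orthogonal of even dimension,
counting the full orthogonal groups of both types. As $\psi\le\Pi$ and
$\lceil b/2\rceil=x/4+2$, the first two claims follow.

Put $f_1=\vt^2\Pi^4\Psi$ and $f_0=\Pi(u^2)^2\Psi=\vt(-u)^2\Pi^4\Psi$. In the two
groups $\GO_{2n}^\pm(q)$ together there are $f_1[n]$ pairs with $\det t=1$.
Weight them by $\eps\eta^n$. Then $\Psi$ is unchanged, while $\vt\Pi^2$ becomes
$\vt(-\eta u)\Pi(\eta u)^2=\Pi(u^2)$. So the weighted count is $f_0[n]$. The
pairs fixed under tensoring with the determinant are those for which both
symbols are degenerate. There are $f_0[n]$ of these, all with $\eps=\eta^n$. By
Clifford theory,
$$k_n^+=(f_1+7f_0)[n]/4,\qquad k_n^-=(f_1-f_0)[n]/4.$$
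Expanding gives the stated values. Since $\vt(u)=\vt(u^4)+2u\psi(u^8)$, we have
$(f_1-f_0)/4=2u\vt(u^4)\psi(u^8)\Pi^4\Psi\le2uM_b$.

Let $n\ge6$. Then $f_1[n]\le c\,\vt(1/\ga)^2\ga^n$, which is at most
$7.16\ga^n$ for $b=5$ and $10.85\ga^n$ for $b\ge7$. For $b=5$ we conclude with
$f_0[n]\le2^nf_0(1/2)<11.5\cdot2^n$. For $b\ge7$ apply Lemma~\ref{lem:coeff} to
$f_0$ with $\tau=2/b$. As $\tau\le2/7$, we have $\Sigma(\tau)\le\tau+5\tau^2$
and $\sum_{i\ge1}2^i\Sigma(\tau^{2^i})\le2.9\tau^2$. Hence
$$m\le(b-4)(\tau+5\tau^2)+1.45(b+1)\tau^2=2+17.8/b-74.2/b^2<3.1.$$
The first four coefficients of $f_0$ are $1$, $b-4$, $(b^2-4b+5)/2$ and
$(b^3-25b+36)/6$. So $f_0[j]\tau^j\le2$ for all $j$, and
$f_0[n]\le6.2\ga^n/n$. The claim follows.
\end{proof}

\begin{thm}   \label{thm:BCD}
 The principal $2$-block of $H$ of type $C_n$ $(n\ge2)$, $B_n$ $(n\ge3)$ or
 $D_n$ $(n\ge4)$ satisfies $\Ca$ and $\Cb$.
\end{thm}

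\begin{proof}
Let $P_n=P_n(X)$, with $X$ of order $2x$, quaternion in type $C$ and dihedral
otherwise. Then $k(X)=b$, and $P_n$ is a Sylow 2-subgroup of $\Sp_{2n}(q)$,
respectively of $\SO_{2n+1}(q)$ and of $\GO_{2n}^{\eta^n}(q)$. Let $\Omega$
denote the kernel of the spinor norm on $\SO$. We have
$k(B_0(\Omega))\le2k(B_0(\SO))$, and $k(B_0(\Spin))\le2k(B_0(\Omega))$ by
Lemma~\ref{lem:block}(b).

We start with $\Ca$ for $G=\Spin_9(q)$ and $G=\Spin_8^+(q)$. Here $P$
normalises a product of two groups $\Spin_4^+(q)$. So it has a normal subgroup
$N$ which is a quotient of the direct product of four quaternion groups of
order $2x$, and $\cp(N)\ge(b/2x)^4$. The quotient $P/N$ embeds into $V\wr C_2$,
where $V=\GO_4^+(q)/\Omega_4^+(q)\cong C_2^2$. It meets the base group in
$\{(v,v_1)\mid vv_1\in V_0\}$, with $|V_0|=2$ in type $B_4$ and $V_0=1$ in type
$D_4$. Thus $|(P/N)'|\le|V_0|$, and Lemma~\ref{lem:cp}(c) gives
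$\mu(P)\ge|Z(H)|\,b^4$. As $2M_b[4]\le b^4$ and $2k_4^+\le b^4$, this proves
$\Ca$ for these groups.

In what follows, Lemma~\ref{lem:cp}(a),(b) reduces $\Ca$ and $\Cb$ to
$L\le\mu(P_n)$ and $L\le h\,k(P_n)$, for a number $L$ which we specify. We
check these with Lemmas~\ref{lem:wr} and~\ref{lem:BCD}.

\emph{Type $C_n$.} Take $L=2k(B_0(\Sp_{2n}(q)))$. Then $L\le8.7\ga^n$ if $b=5$
and $L\le13.7\ga^n$ if $b\ge7$. This suffices for $n\ge3$, where $h\ge10$. For
$n=2$ we have $L=x^2/4+7x+32$, $\mu(P_2)=2x^2+48$ and
$h\,k(P_2)=5(x+6)(x+12)/8$.

\emph{Type $B_n$.} Take $L=8M_b[n]$, which is at most $21\ga^n$ if $b=5$ and
$34.6\ga^n$ if $b\ge7$. Since $h=10$ for $n=3$ and $h\ge20$ for $n\ge4$, we
obtain $\Cb$. We obtain $\Ca$ unless $n=4$, which was dealt with above, or
$(n,b)=(3,5)$. In the last case $L=640=\mu(P_3)$.

\emph{Type $D_n$ with $\eps=-\eta^n$.} Here $\SO=\Omega\times C_2$, and
$\Omega$ is simple with Sylow 2-subgroup $P_{n-1}$. So
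$k(B_0(H))\le k_n^-\le8.7\ga^{n-1}$. This is less than $\mu(P_{n-1})$, and
less than $h\,k(P_{n-1})$ since $h\ge9$.

\emph{Type $D_n$ with $\eps=\eta^n$.} Take $L=16k_n^+$, unless $H$ is a
half-spin group. In that case we may assume $n\ge6$ by triality. The graph
automorphism interchanges the two half-spin central characters, so at most
$k(B_0(\Omega))/2$ characters of $B_0(G)$ lie over either. Hence
$k(B_0(H))\le3k_n^+$, and we take $L=24k_n^+$.

For $n\ge6$ we thus have $L\le75\ga^n$ if $b=5$ and $L\le109\ga^n$ if $b\ge7$.
As $h=37$ for $n=6$ and $h\ge55$ for $n\ge7$, we have $h\,k(P_n)\ge110\ga^n$.
Also $L\le\mu(P_n)$, where for $(n,b)=(8,5)$ we use $24\cdot8138<32\cdot10^4$.
For $n=4,5$ note that $k(P_4)=(b^4+6b^3+15b^2+18b)/8$. The formula for $k_5^+$
gives $16k_5^+\le2.5b^5\le\mu(P_5)$ and $16k_5^+\le18b\,k(P_4)=h\,k(P_5)$.
For $n=4$ we have $h=13$, and with $v=b-5\ge0$,
$$24\big(13k(P_4)-16k_4^+\big)=7v^4-10v^3+473v^2+3154v+1872>0.$$
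This gives the remaining instance of $\Cb$.
\end{proof}

\section{Groups of exceptional Lie type}   \label{sec:exc}

Let $\bG$ be of type $F_4$, $E_6$, $E_7$ or $E_8$, with Weyl group $W$. In this
section a superscript $+$ or $-$ on a type indicates that the group is or is
not $\eta$-split. Numbers and degrees of unipotent characters are taken from
\cite[\S13]{Ca85}, and unipotent blocks from \cite{En00}.

\subsection{The principal blocks}
Let $\rho$ be the rank of a Sylow $e$-torus, and let $N$ be the number of
$F$-stable classes of $\ell$-elements of $\bG^*$.

\begin{lem}   \label{lem:N}
 \begin{enumerate}
  \item[\rm(a)] $N=|W|^{-1}\sum_{w\in W}|\bT_w^F|_\ell$. This is a polynomial
   in $x$ of degree $\rho$ with non-negative coefficients, and it equals the
   number of classes of $\ell$-elements of $G$. In types $E_7$ and $E_8$ we
   have $N\le\prod_i(x+2e_i)/(e_i+1)$, with $e_i$ the exponents of $W$.
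  \item[\rm(b)] $K(G)$ depends only on $x$, on the root system, and on whether
   $\bG$ is $\eta$-split.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) Count the pairs $(t,w)$ with $t$ an $\ell$-element of a fixed maximal torus
and $wF(t)=t$. Each $F$-stable $W$-orbit contributes $|W|$ pairs. The same
count applies to $\bG$, where centralisers of semisimple elements are
connected. Up to sign, $|\bT_w^F|$ is a product of cyclotomic values
$\Phi_d(\eta q)$, and $\Phi_d(\eta q)_\ell=\Phi_d(1)_\ell\le2^{\deg\Phi_d}$ for
$d>1$. Now use the Shephard--Todd formula
$\sum_wu^{\dim\ker(w-1)}=\prod_i(u+e_i)$.

(b) On the $\ell$-elements of a maximal torus, $F$ acts as $(\eta q)(\eta\phi)$
with $\phi$ a graph automorphism. The given data determine the coset
$\eta\phi W$ and the closed subgroup $1+x\ZZ_\ell$ generated by $\eta q$. So
they determine the $F$-stable classes, the root systems and component groups of
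their centralisers and, up to Ennola duality, the cyclic groups generated by
the twists. By Jordan decomposition this fixes the sizes of the Lusztig series.
\end{proof}

The characteristic polynomials listed in \cite{Ca72} give the following
values of $N$. For $\ell=2$:
$$\begin{array}{ll}
 F_4:& (x^4+48x^3+496x^2+1536x+1024)/1152,\\
 E_6^-:& (x^4+36x^3+256x^2+576x+256)/288,\\
 E_6^+:& (x^6+72x^5+1320x^4+13680x^3+48864x^2+73728x+16640)/51840.
\end{array}$$
For $\ell=3$:
$$\begin{array}{ll}
 F_4,E_6^-:& (x^4+24x^3+318x^2+936x+513)/1152,\\
 E_6^+:& (x^6+36x^5+990x^4+6480x^3+21249x^2+42444x+38880)/51840.
\end{array}$$

\begin{prop}   \label{prop:princ}
 The bounds in Table~$\ref{tab:princ}$ hold for $B_0=B_0(H)$. For $\ell=2$ in
 types $F_4$ and $E_6^\pm$ we have $K(G)\le23\,k(P)$ and $l(B_0)\ge23$. In
 particular $B_0$ satisfies $\Ca$ and $\Cb$.
\end{prop}

In a row marked $\ge x_1$, the entries are to be multiplied by $y^\rho$. Here
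$y=x/x_1$, except in the two starred rows, where $y=(x+3)/11\le x/8$.

\begin{table}[htb]
\caption{Principal blocks in exceptional types}   \label{tab:princ}
$\begin{array}{ccl|rrr}
 \ell& G& x& K(G)\le& k_0(B_0)k(P')\ge& l(B_0)k(P)\ge\\ \hline
 2& F_4& 4& 242& 300& \\
  & & \ge8& 818& 2048& \\
  & E_6^-& 4& 736& 1200& \\
  & & \ge8& 3496& 8192& \\
  & E_6^+& \ge4& 1058& 2048& \\
  & E_7& 4& 5052& 6433& 17688\\
  & & \ge8\ *& 374528& 1048576& 418660\\
  & E_8& 4& 12825& 22518& 20358\\
  & & \ge8\ *& 405040& 837339& 758814\\ \hline
 3& F_4& \ge3& 97& 486& 117\\
  & E_6^-& \ge3& 180& 486& 180\\
  & E_6^+& 3& 346& 450& 700\\
  & & \ge9& 30591& 118098& 43740\\
  & E_7& 3& 531& 729& 1188\\
  & & \ge9& 175224& 797161& 2598156\\
  & E_8& 3& 1156& 4374& 1566\\
  & & \ge9& 487210& 10^7& 10^7
\end{array}$
\end{table}

\begin{proof}
Since $k(B_0)\le K(G)$ and $Z$ lies in the derived subgroup of a Sylow
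$\ell$-subgroup of $G$, it suffices to treat $Z=Z(G)_\ell$.

\emph{Upper bounds.} As in \cite[\S6]{Ma18}, we bound the size of each geometric
Lusztig series by running through the subdiagrams of the extended Dynkin
diagram.
\begin{itemize}
 \item In $F_4$ a centraliser has at most 12 unipotent characters, except for
  one class each of types $F_4$, $B_4$, $C_3A_1$, with $37$, $25$, $24$. So
  $K(G)\le12N+50$ for $\ell=2$, and $K(G)\le12N+25$ for $\ell=3$.
 \item In $E_6^\pm$ with $\ell=2$, proper centralisers have at most 22
  unipotent characters, so $K(G)\le22N+8\le23N$.
 \item In $E_6^-$ with $\ell=3$ we have $K(G)\le30N$. In $E_6^+$ the
  disconnected centralisers have type $A_2^3$, $D_4$ or $A_1^j$ with $j\le4$.
  The largest of the resulting bounds is $3(27+3+3)$, so $K(G)\le99N$.
 \item In $E_7$ connected centralisers have at most 84 unipotent characters.
  The identity components of the others have at most 56. So $K(G)\le84N$ for
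  $\ell=3$, and $K(G)\le224N$ for $\ell=2$.
 \item In $E_8$ we have $K(G)\le166N$.
\end{itemize}
For $E_7$ and $E_8$, Lemma~\ref{lem:N}(a) gives $N\le2086y^7$ and
$N\le2935y^8$ when $\ell=3$ and $x\ge9$. In the starred rows it gives
$N\le1672y^7$ and $N\le2440y^8$, on replacing the factor $x+2$ by $x+3$. For the
smallest $x$, Lemma~\ref{lem:N}(b) lets us take $q=2$ or $q=3$. We then use the
class numbers $346$, $531$, $1156$, $5052$, $12825$ of the simply connected
groups $\tw2E_6(2)$, $E_7(2)$, $E_8(2)$, $E_7(3)$, $E_8(3)$, see \cite{Lue}.
This accounts for the first column.

\emph{Brauer characters.} The block $B_0$ contains the principal
$e$-Harish-Chandra series. So Lemma~\ref{lem:l}(a) gives
$l(B_0)\ge13,20,44,58$ in types $F_4$, $E_6^\pm$, $E_7$, $E_8$. For $\ell=2$ in
types $F_4$ and $E_6^\pm$, only two unipotent characters lie outside $B_0$, so
$l(B_0)\ge23$. In these cases $K(G)\le23N\le23\,k(P)$.

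A Sylow $\ell$-subgroup of $G$ is an extension $A.S$. Here $A=\bT^F_\ell$, for
$\bT$ the centraliser of a Sylow $e$-torus, and $S$ is a Sylow $\ell$-subgroup
of $N_G(\bT)/\bT^F$. The latter group is $W$, or $W(F_4)$ in type $E_6^-$. We
have $|A|=x^\rho$, except that $|A|=4x^4$ for $E_6^-$ with $\ell=2$.

\emph{The prime $2$.} Here $k_0(B_0)k(P')=\mu(P)$. We use the fundamental
subgroups of Aschbacher \cite{As80}. In types $F_4$, $E_6^\pm$, $E_7$, $E_8$,
the group $P$ normalises a connected reductive subgroup $\bM$ of maximal rank
and of type $A_1^j$, with $j=4,4,7,8$. Let $R$ be the intersection of $P$ with
the image of $\bM^F$. Then $S_1=P/R$ is a Sylow 2-subgroup of $\fS_4$, $\fS_4$,
$\GL_3(2)$, $2^3{:}\GL_3(2)$ respectively. So $(|S_1|,|S_1'|)$ is $(8,2)$ in
the first three cases and $(64,8)$ in the last.

The group $\{g\in\SL_2\mid F(g)=\pm g\}$ has a quaternion Sylow 2-subgroup $Q$
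of order $4x$. Lifting $\bM^F$ to $\SL_2^j\times Z^\circ(\bM)$ shows that $R$
is a section of the product of $Q^j$ with an abelian group. So
Lemma~\ref{lem:cp} gives
$$k(P)\ge\frac{|P|}{|S_1|^2}\Big(\frac{x+3}{4x}\Big)^j,\qquad
  \mu(P)\ge\frac{|P|}{|S_1'|^2}\Big(\frac{x+3}{4x}\Big)^j.$$
This yields the last column, and the middle column in the rows $x=4$ and for
$E_8$. Furthermore $S=C_2^j\rtimes S_1$ has $|S|/|S'|^2=1/2$ in types $F_4$ and
$E_6^\pm$, and $|S|/|S'|^2=1$ in type $E_7$. The other entries follow from
$\mu(P)\ge|A/Z|\,|S|/|S'|^2$.

\emph{The prime $3$.} We have the following data:
$$\begin{array}{c|cccc}
  & F_4,\,E_6^-& E_6^+& E_7& E_8\\ \hline
 |S|,\ |S'|& 9,\ 1& 81,\ 9& 81,\ 9& 243,\ 9\\
 |[A,S]|\ge& x^4/3& x^6/3& x^6/3& x^8/9\\
 k_0(B_0)\ge& 18& 18& (9x+27)/2& 54
\end{array}$$
Indeed, $S$ contains the Coxeter elements of the factors of a subsystem
$A_2^j$, with $j=2,3,3,4$. So $[A,S]$ contains the image of its coroot lattice,
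whose index in its saturation is $3,3,3,9$. There are $18,9,18,54$ unipotent
characters of $3'$-degree. In $E_6^+$ nine further characters of $3'$-degree
belong to the 3-element with centraliser $A_2^3.3$. In $E_7$ there are nine for
each of the $(x-1)/2$ classes of 3-elements with centraliser of type $E_6$. All
these lie in $B_0$, the only unipotent block of maximal defect.

The entries now follow from $k(P)\ge|A|/(|Z||S|)$ and
$k(P')\ge|[A,S]|/(|Z||S'|)$, except for $E_6^+$ with $x=3$. There $|P|=3^9$ and
$|P'|\ge3^6$, so $k(P)\ge35$ and $k(P')\ge25$ by Lemma~\ref{lem:cp}(d).
\end{proof}

\subsection{Isolated blocks of maximal defect}
Let $s$ be an isolated $\ell'$-element. A block in $\cE_\ell(G,s)$ is
\emph{maximal} if its defect groups have order $|\bC^F|_\ell$. We need three
known results.

(B1) (\cite{En00}, \cite[\S2 and Thm.~1.2]{KM13}, \cite{KM23}.) The blocks $B$
in $\cE_\ell(G,s)$ are labelled by the $e$-cuspidal pairs $(\bL,\la)$ that
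correspond to unipotent $e$-cuspidal pairs of $\bC^\circ$ of central defect.
The block $B$ contains the $e$-Harish-Chandra series of its label. A defect
group $D$ is an extension of a defect group $A$ of the block of $\la$ by a Sylow
$\ell$-subgroup $S$ of $W_B:=W_G(\bL,\la)$, and $A=Z(\bL)^F_3$ if $\ell=3$. The
maximal blocks are those whose unipotent pair is a torus with its trivial
character. There is just one if $\bC^F=\bC^{\circ F}$.

(B2) (\cite[Thm.~1 and \S4]{KM23}, and \cite[Thm.~B]{En00} for $s=1$.) After a
regular embedding, a character in $\cE(G,st)$ lies in the maximal block if its
Jordan correspondent lies in the principal block of $C_\bC(t)^F$. If $\ell=3$,
$\bL$ has type $D_4$ and $t\in Z(\bL^*)^F_3$, then the characters whose Jordan
correspondents lie in the $e$-Harish-Chandra series of $(\bL^*,\la)$ belong to
the block with label $(\bL,\la)$.

(B3) (\cite[Props.~D and~E]{Ru22}.) Let $\ell=2$ and let $\bG(s)$ be dual to
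$\bC^\circ$. The defect groups of a maximal block are isomorphic to the Sylow
2-subgroups of $\bG(s)^F$. If $\bC^F=\bC^{\circ F}$, then every block in
$\cE_2(G,s)$ has as many height zero characters as some unipotent block of
$\bG(s)^F$.

\begin{prop}   \label{prop:max}
 Let $s\ne1$ be isolated and let $B$ be a maximal block in $\cE_\ell(G,s)$.
 Then the block of $H$ dominated by $B$ satisfies $\Ca$ and $\Cb$.
\end{prop}

\begin{proof}
Let $\prod G_i$ be the group of fixed points of the simply connected cover of
the dual of $\bC^\circ$. Each $G_i$ comes from a simple algebraic group,
possibly over an extension field. The covering has degree equal to the order of
$s$, which is prime to $\ell$. So if $\bC^F=\bC^{\circ F}$, Jordan
decomposition gives a defect preserving bijection from $\cE_\ell(G,s)$ to
$\prod\cE_\ell(G_i,1)$. Hence
\begin{equation}   \label{eq:prod}
 k(B)\le\prod_iK(G_i),\qquad k_0(B)=\prod_ik_0(B_0(G_i)).
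\end{equation}
Otherwise $d=|Z(G)|$ is a prime different from $\ell$, and $H=G$. Take a regular
embedding $\bG\le\tilde\bG$ and put $\hat G=\tilde\bG^F/Z(\tilde\bG^F)_\ell$.
Then $GZ(\hat G)$ has index $d$ in $\hat G$. So \eqref{eq:prod} and
Lemma~\ref{lem:l}(a) apply to a block $\hat B$ of $\hat G$ covering $B$, and by
Lemma~\ref{lem:block}(a) we lose at most a factor $d^2$ in returning to $B$.

\emph{The prime $2$.} Here $\bC^\circ$ has type $A_2^2$ in $F_4$, type $A_2^3$
in $E_6$, type $A_5A_2$ in $E_7$, and type $A_8$, $A_4^2$ or $E_6A_2$ in $E_8$.
Let $\bC^F=\bC^{\circ F}$. By Lemma~\ref{lem:l}(a), $l(B)\ge\prod h_i$, where
$h_i=\pi(n)$ for a factor $A_{n-1}$ and $h_i=23$ for a factor $E_6$. By (B3),
$D$ is the product of the Sylow 2-subgroups of the $G_i$. If $Z\ne1$ then $Z$
is central in the factor of type $A_5$, and $Z\le D'$. So both inequalities are
products of those in Theorem~\ref{thm:SL} and Proposition~\ref{prop:princ}.

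There remains type $A_2^3$ with $d=3$. Suppose that there are three factors
$G_i$, with Sylow 2-subgroups $R_i$. By \eqref{eq:A2} we have
$K(G_i)\le\frac8{21}h_ik(R_i)$, and $K(G_i)\le\frac38\mu(R_i)$ for $A_2^+$.
These absorb the factor~9. For $A_2^-$, Lemma~\ref{lem:block} gives
$k_0(B)\ge64/3$ and hence $k_0(B)\ge24$, while
$k(B)\le3(x+4)^3\le24x^3=24k(D')$.

Suppose that there is a single factor $\SL_3(\pm q^3)$. A Sylow 2-subgroup $R$
of $\bC^F$ is then wreathed or semidihedral, so has no non-trivial automorphism
of odd order. By the Frattini argument $\bC^F=\bC^{\circ F}C_{\bC^F}(R)$. So
$C_\bC^\circ(t)^F$ has index~3 in $C_\bC(t)^F$ for every 2-element $t$. Its
unipotent characters have distinct degrees, so are invariant. Therefore all
ordinary characters of $\hat B$, and with them all Brauer characters, are
induced from $GZ(\hat G)$. Thus $k$, $k_0$ and $l$ change by a common factor on
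passing from $\hat B$ to $B$, and we conclude by \eqref{eq:A2}.

\emph{The prime $3$.} By (B1) we may assume $S\ne1$. The possible types of
$\bC^\circ$ are
$$\begin{array}{ll}
 F_4:\ B_4,\ C_3A_1,\ A_3A_1;& E_6:\ A_5A_1;\\
 E_7:\ D_6A_1,\ A_7,\ A_3^2A_1;\qquad&
 E_8:\ D_8,\ E_7A_1,\ A_7A_1,\ D_5A_3,\ A_4^2.
\end{array}$$
The pair $(A,S)$ is the product of the corresponding pairs $(A^{(i)},S^{(i)})$
for the principal blocks of the $G_i$. Put
$$\nu_i:=k_0(B_0(G_i))\,|[A^{(i)},S^{(i)}]|\,/\,|(S^{(i)})'|.$$
If \eqref{eq:prod} holds, then $k_0(B)k(D')\ge\prod\nu_i$ and $k(D)\ge|A|/|S|$
by Lemma~\ref{lem:cp}(c).

Factors $A_1$ and $A_3^-$ have $K(G_i)=\nu_i\le|A^{(i)}|$. For a factor $E_7$,
the proof of Proposition~\ref{prop:princ} shows that $K(G_i)\le\nu_i$ and
$K(G_i)\le44|A^{(i)}|/|S^{(i)}|$. For the other factors we sum \eqref{eq:3} over
the unipotent blocks, of which there are at most two. For the principal block
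in type $D_n^+$ we double $k$ and halve $k_0$. For $A_5^+$ we add the term
$8f[2]$ from \cite[Thm.~5.1]{MkB}. We also use
$|[A^{(i)},S^{(i)}]|=x^{2\lfloor w/3\rfloor}$, and $k(b,2)x^2\ge b^4$ for
$D_5^+$. This gives the following bounds, in units of $(b/3)^w$, respectively
of $(x/3)^w/x$ in types $A_n^+$:
$$\begin{array}{c|cccccccc}
 G_i& B_3& A_5^-& C_4& A_7^-& D_5^-& D_5^+& D_6^+& D_8^+\\ \hline
 w& 3& 3& 4& 4& 4& 5& 6& 8\\
 K(G_i)\le& 27& 25& 66& 60& 57& 255& 549& 2199\\
 \nu_i\ge& 81& 81& 243& 243& 243& 364& 1640& 7381
\end{array}$$
$$\begin{array}{c|cccc}
 G_i& A_3^+& A_4^+& A_5^+& A_7^+\\ \hline
 w& 4& 5& 6& 8\\
 K(G_i)\le& 57& 126& 342& 1071\\
 \nu_i\ge& 243& 364& 3280& 14762
\end{array}$$
In each case the unit is at most $|A^{(i)}|/3^w$. So
$\kappa:=\prod K(G_i)/|A|$ is at most $1.05$ if all factors are classical.

Let $\bC^F=\bC^{\circ F}$ and $Z=1$. Then $\Ca$ holds since $K(G_i)\le\nu_i$ for
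all $i$. For $\Cb$ we need $\kappa|S|\le l(B)$. If all factors are classical,
then $|S|\le9$ and Lemma~\ref{lem:l}(a) gives $l(B)\ge10$. For $E_7A_1$ we have
$\kappa|S|\le44$ and $l(B)\ge88$.

If $Z\ne1$ the type is $A_5^+A_1$, and $Z\le[A,S]$. We lose a factor~3, and
indeed $3\cdot342\le3280$ and $3\kappa|S|<13<22\le l(B)$.

If $\bC^F\ne\bC^{\circ F}$ we lose a factor~4. The factors are then $A_7^+$;
or $A_7^-$; or $A_3^+,A_3^+,A_1$; or $A_3(q^2),A_1$. In each case the first one
satisfies $4K(G_i)\le\nu_i$. Moreover $4\kappa|S|$ is less than $6,9,18,9$
respectively, while $l(\hat B)\ge22,20,50,10$.
\end{proof}

\subsection{The remaining isolated blocks}
Let $\bM^*\le\bC$ be an $F$-stable Levi subgroup with relative Weyl group $W_B$,
whose centre is an $e$-torus. As in Lemma~\ref{lem:N}(a), at most
$$N_B:=|W_B|^{-1}\sum_{w\in W_B}|Z(\bM^*_w)^F|_\ell$$
geometric classes of $\ell$-elements of $\bC^F$ are central in some $F$-stable
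conjugate $\bM_w^*$ of $\bM^*$.

\begin{prop}   \label{prop:rest2}
 The $2$-blocks of $H$ dominated by non-maximal isolated blocks satisfy $\Ca$
 and $\Cb$.
\end{prop}

\begin{proof}
By (B1), such a block $B$ of positive defect comes from a cuspidal character
$E_6[\theta^{\pm1}]$ or $\tw2E_6[\theta^{\pm1}]$, and $\bC$ has type $E_7$,
$E_6^-A_2^-$, $E_6^+A_2^+$ or $E_8$. In the first two cases $|S|=2$ and $A$ is
cyclic. For $E_7$ it is $Z(\bL)_2^F$. For $E_6^-A_2^-$ it is, by \cite{BDR17}
applied to $\bL$, the 2-part of a cyclic torus of order $q^2-1$. So $D$ is
metacyclic, a case already excluded.

In the other two cases $H=G$ and $A\cong C_x^2$, and $l(B)\ge3$ by
Lemma~\ref{lem:l}(b). We claim that
$$k(B)\le(x^2+12x+20)/3,\quad k_0(B)k(D')\ge2x^2,\quad k(D)\ge(x^2+2x+16)/4.$$
These imply both inequalities. By (B2), $B$ meets $\cE(G,st)$ only if
$C_\bC(t)$ has a component of type $E_n$.

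Let $\bC$ have type $E_6^+A_2^+$. Then $t$ lies in the second factor, so
$k(B)\le2K(\SL_3(\eta q))=(x^2+12x+8)/3$. Here $D\cong C_x\wr C_2$, and
$k_0(B)\ge2x$ by (B3). The claim follows.

Let $\bC$ have type $E_8$. There are two complex conjugate blocks, with eight
unipotent characters each. Here $W_B=W(G_2)$ and $N_B=(x^2+12x+8)/12$. For
$t\ne1$, at most eight unipotent characters of $C_\bC(t)^F$ lie outside the
principal block. So $k(B)\le4N_B+4$, as claimed. The group $S$ is generated by
$-1$ and a reflection acting non-trivially on $A/A^2$. Thus $D'$ is abelian of
order at least $x^2/2$, and $k_0(B)\ge4$ by Lemma~\ref{lem:block}(c). Finally,
$S$ has at least $(x^2+2x+4)/4$ orbits on $A$, and $D$ has at least three
classes outside $A$.
\end{proof}

\begin{prop}   \label{prop:rest3}
 The $3$-blocks of $H$ dominated by non-maximal isolated blocks satisfy $\Ca$
 and $\Cb$.
\end{prop}

\begin{proof}
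By (B1) we may assume that 3 divides $|W_B|$. The list of unipotent
$e$-cuspidal pairs shows that $\bL$ then has type $D_4$, and that $\bC$ is
$\eta$-split, of type $E_6$ or of a type in Table~\ref{tab:D4}. Let $r$ be the
rank of $W_B$, so $A\cong C_x^r$.

\begin{table}[htb]
\caption{Blocks with label of type $D_4$. In each pair the first entry is for
 $x=3$; the second, multiplied by $(x/9)^r$, is for $x\ge9$.}\label{tab:D4}
$\begin{array}{cc|cc|cccc}
 \bC& W_B& m_1& m& N_B\le& k(B)\le& k_0(B)k(D')\ge& k(D)\ge\\ \hline
 E_7& B_3& 16& 5& 5;\,38& 36;\,201& 81;\,1093& 17;\,243\\
 D_8& B_4& 20& 10& 7;\,85& 80;\,860& 243;\,4920& 51;\,2187\\
 E_7A_1& B_3A_1& 32& 16& 10;\,190& 176;\,3056& 243;\,4920& 51;\,2187\\
 D_5A_3& A_3A_1& 10& 8& 14;\,305& 114;\,2442& 243;\,4920& 51;\,2187\\
 E_8& F_4& 54& 16& 6;\,51& 134;\,854& 486;\,39366& 25;\,729
\end{array}$
\end{table}

As $\eta q\equiv1\pmod 3$, every 3-element $t\in\bC^F$ lies in a torus obtained
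from a Sylow $e$-torus by twisting with a 3-element of the Weyl group. So the
factors of type $A$ of $C^\circ_\bC(t)^F$ have a single unipotent 3-block. By
(B2), $B$ meets $\cE(G,st)$ only if $t$ is central in an $F$-stable conjugate
of $\bL^*$. Let $m_1$ be the number of unipotent characters of $\bC^F$ outside
the principal $e$-series, and let $m$ bound the same number for the
$C_\bC(t)^F$ with $t\ne1$. Outside type $E_6$ these centralisers are connected,
and we get $k(B)\le m_1+m(N_B-1)$.

Next let $t\in A^*:=Z(\bL^*)^F_3$, with stabiliser $W_t$ in $W_B$. By (B2), $B$
contains a character in $\cE(G,st)$ for each $\varphi\in\Irr(W_t)$. Up to sign
and a power of $q$, its degree is $|G:\bL^F|\,\la(1)/c_\varphi(\eta q)$. The
Schur element $c_\varphi$ is a monomial times a product of cyclotomic
polynomials $\Phi_d$ with $d>1$, and $c_\varphi(1)=|W_t|/\varphi(1)$. Since
$\Phi_d(\eta q)_3=\Phi_d(1)_3$, the character has height zero when
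$|W_B:W_t|\,\varphi(1)$ is prime to~3. Hence
$$k_0(B)\ge|\Irr_{3'}(A^*\rtimes W_B)|.$$

In the first four rows of the table this is at least $3((x+3)/2)^{r-2}$. There
$|S|=3$, $k(D')=x^2$ and $k(D)=(x^r+8x^{r-2})/3$. In the last row
$k_0(B)\ge18$ and $k(D')\ge x^4/3$, while $k(D)$ is bounded by
Lemma~\ref{lem:cp}(c),(d). This gives the table, and so $\Ca$. The
$e$-Harish-Chandra series of $(\bL,\la)$ contains characters with at least four
distinct $a$-values, and at least six in the last row. So $\Cb$ follows from
Lemma~\ref{lem:l}(b).

Finally let $\bC$ have type $E_6$. Then $W_B=\fS_3$ and $N_B=(x^2+3x+6)/6$. The
class $t=1$ contributes at most five characters to $B$, and the $x-1$ classes
with centraliser of type $D_5$ at most two each. For the other classes,
$C^\circ_\bC(t)^F$ has type $D_4$ or $\tw3D_4$, with exactly one unipotent
character outside the principal block. Just one of these classes has
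disconnected centraliser, and it contributes at most nine characters. So
$$k(B)\le N_B+4+(x-1)+8=(x^2+9x+72)/6.$$
On the other hand $k_0(B)\ge6$, $l(B)\ge3$, $k(D')=x^2/3$ and $Z\le D'$. For
$x\ge9$ we conclude with $k(D'/Z)\ge x^2/9$ and $k(D/Z)\ge x^2/9+8$. For $x=3$
either $D/Z$ is abelian, or $Z=1$ and then $k(B)\le18$, $k(D')=3$, $k(D)=11$.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{thm:main}$ and~$\ref{thm:isol}$]
Apart from the cases of \cite{Ma18} recalled in Section~\ref{sec:red},
Theorem~\ref{thm:isol} follows from Proposition~\ref{prop:class3} and
Theorems~\ref{thm:SL} and~\ref{thm:BCD} for the classical types, and from
Propositions~\ref{prop:princ}--\ref{prop:rest3} for the exceptional types.
Theorem~\ref{thm:main} then follows by Proposition~\ref{prop:red}.
\end{proof}

\end{document}
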